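\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{\bf The coding complexity of L\'evy processes\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\slshape\bfseries Summary.}
We determine the rate distortion function and the entropy coding rate of vector-valued L\'evy processes, up to constants that depend neither on the process nor on the dimension. The answer is a variational formula in the L\'evy triplet. For Euclidean norms and mean squared error, it is correct within a factor $4$ at high resolution, and a variant holds for every L\'evy process in Hilbert space at every resolution. The formula holds uniformly over the finite-dimensional subspaces of a separable Banach lattice if and only if the lattice has finite cotype. On the real line, we obtain the lower bound of Aurzada and Dereich for all moments.
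\end{quote}

\section{Introduction and Results}

\subsection{Motivation and Notation}

Let $(B,|\cdot|)$ be a finite-dimensional normed space or the Hilbert space $\ell^2$. Let $X$ be a $B$-valued L\'evy process with L\'evy measure $\nu$, whose Gaussian part is a Wiener process $W$ with covariance $Q$. The drift will play no role. We ask how much information is needed to describe the path of $X$ on $[0,1]$ with a given accuracy.

A \emph{reconstruction} is a random element $\hat X$ of the Skorohod space $\ID=\ID([0,1],B)$, possibly defined on an extension of the probability space. For $p,s\in(0,\infty)$ we write $\|f\|_p=(\int_0^1|f_t|^p\,dt)^{1/p}$ and consider
\begin{align*}
R(\eps,p,s)&:=\inf\bigl\{I(X;\hat X):\ \E[\|X-\hat X\|_p^s]^{1/s}\le\eps\bigr\},\\
R^{(e)}(\eps,p,s)&:=\inf\bigl\{H(\hat X):\ \E[\|X-\hat X\|_p^s]^{1/s}\le\eps\bigr\}.
\end{align*}
Here $I$ is mutual information, $H$ is entropy, and logarithms are natural. These two rates are the generalized inverses of the distortion rate function and of the entropy coding error. One has $R\le R^{(e)}$, and both rates increase with $p$ and $s$. We omit $p$ and $s$ when $p=s=2$. The notation $f\approx g$ means that $f/g$ stays bounded away from $0$ and $\infty$, and $f\sim g$ means that $f/g\to1$.

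The closest earlier result is due to Aurzada and Dereich \cite{AD}, who treat $B=\IR$ and $p\ge1$. Put
$$
F_1(\eps)=\eps^{-2}\Bigl(Q+\int x^2\wedge\eps^2\,\nu(dx)\Bigr),\qquad
F_2(\eps)=\int_{|x|>\eps}\log\frac{|x|}{\eps}\,\nu(dx).
$$
They show that an entropy of order $F_1(\eps)+F_2(\eps)$ suffices for an error of order $\eps$. They also show that this much mutual information is necessary if $s\ge1$ and $F_1(\eps)$ is large. For $s<1$ their lower bound contains only $F_1$, and they ask whether $F_2$ can be added \cite[Remark 1.6]{AD}. Related work concerns quantization bounds obtained from path regularity \cite{LP}, sharp constants for fractional Brownian motion \cite{DS}, processes with finitely many jumps \cite{ADSV}, and real stable processes in the Skorohod metric \cite{KL}.

In $\IR^d$ one can apply \cite{AD} to each coordinate. This ignores the dependence between the coordinates, and the gap between the resulting bounds grows with $d$. The aim of this article is
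\begin{itemize}
\item to find the functional of $(\nu,Q)$ that describes the complexity in every dimension, with constants independent of the dimension, and
\item to decide for which norms such a description is valid.
\end{itemize}
Section~\ref{sec:results} contains the results and Section~\ref{sec:exa} some examples. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The computations for the examples are collected in Section~\ref{sec:eval}.

\subsection{Results}\label{sec:results}

Set $\bar B=B$ if $\dim B<\infty$, and $\bar B=\IR^\IN$ with the product topology if $B=\ell^2$. A \emph{noise} is a $\bar B$-valued random variable $V$ independent of $X$. For independent $\xi$ and $V$ we abbreviate
$$
\iota(\xi,V):=I(\xi;\xi+V).
$$
Writing $H(\cdot\|\cdot)$ for relative entropy, we define
$$
K_V(x):=H(\IP_{V+x}\|\IP_V)\qquad\text{and}\qquad J_Q(V):=\sup_{t>0}\frac2t\,\iota(W_t,V).
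$$
If $V$ has a sufficiently regular density $f$, then de Bruijn's identity shows that $J_Q(V)$ is the Fisher information $\int\langle Q\nabla f,\nabla f\rangle/f$. Our definition avoids regularity assumptions. The complexity of $X$ will be expressed through
$$
\cE(V):=\frac12J_Q(V)+\int K_V(x)\,\nu(dx)\qquad\text{and}\qquad
F(\eps):=\inf\bigl\{\cE(V):\E|V|^2\le\eps^2\bigr\}.
$$
We call $\cE(V)$ the \emph{entropy production} of $V$, because it is the initial speed at which the entropy of $V+X_t$ grows (Lemma~\ref{lem:bruijn}). Note that $F$ is an infimum over distributions on $B$, whereas $R$ is an infimum over couplings on path space. All inequalities below are understood in the extended reals, and no integrability of $\nu$ is assumed.

\begin{theo}[Upper bound]\label{thm:upper}
Let $B$ be a finite-dimensional normed space and $q=p\vee s$. For every L\'evy process in $B$ and every $\eps>0$,
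$$
R(9\eps,p,s)\le(2q+1)F(\eps).
$$
If $q\le2$, then $R(\eps,p,s)\le F(\eps)$. Both estimates hold for $R^{(e)}$ when the right-hand side $r$ is replaced by $r+\log(1+r)+5$.
\end{theo}

For the converse we regard $B$ as a subspace of a fixed Banach space $E$ with the following property.
\begin{itemize}
\item[(UE)] The closed unit ball of $E$ is uniformly homeomorphic to a subset of a Hilbert space.
\end{itemize}
Hilbert spaces satisfy (UE), and so does $L^a$ for $1\le a<\infty$, by means of the Mazur map.

\begin{theo}[Lower bound]\label{thm:lower}
Let $E$ satisfy {\rm(UE)} and let $q=p\wedge s\wedge1$. There is a constant $c=c(E,q)$ such that, for every $d\in\IN$, every $d$-dimensional subspace $B\subset E$, every L\'evy process in $B$ and every $\eps>0$,
$$
R(\eps,p,s)\ge\frac q{36}\,F(c\,\eps)-d.
$$
\end{theo}

For Euclidean norms the argument $\eps$ need not be changed, and for mean squared error the constant is small.

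\begin{theo}\label{thm:euclid}
Let $X$ be a L\'evy process in Euclidean space $\IR^d$ and let $\eps>0$.
\begin{itemize}
\item[(a)] There is a constant $C=C(p,s)$ such that, whenever $F(\eps)\ge Cd$,
$$
C^{-1}F(\eps)\le R(\eps,p,s)\le R^{(e)}(\eps,p,s)\le C\,F(\eps).
$$
\item[(b)] For each $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, such that
$$
R(\eps)\le F(\eps)\le(4+\eta)\,R(\eps)+C_\eta\, d.
$$
\end{itemize}
\end{theo}

A correction of order $d$ is unavoidable, see Example~\ref{exa:bm}. The reason is that $F$ also charges for directions in which $X$ hardly moves before time $1$. In Hilbert space this can be repaired by granting some white noise for free. Let $\Gamma$ be the $\bar B$-valued vector with independent standard normal coordinates, and set
$$
F_*(\eps):=\inf\bigl\{r>0:\ \cE(Z+\eps r^{-1/2}\,\Gamma)\le r\text{ for some $Z$ with }\E|Z|^2\le\eps^2\bigr\},
$$
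where $Z$ is $B$-valued and independent of $\Gamma$.

\begin{theo}\label{thm:hilbert}
For every L\'evy process in a separable Hilbert space and every $\eps>0$,
$$
R(7\eps)\le F_*(\eps)\le8\,R(\eps/2).
$$
Moreover, $R^{(e)}(7\eps)\le F_*(\eps)+\log(1+F_*(\eps))+5$.
\end{theo}

One might hope that Theorem~\ref{thm:lower} holds for all norms, as Theorem~\ref{thm:upper} does. This is false.

\begin{theo}\label{thm:cotype}
Suppose that $E$ contains the spaces $\ell^\infty_d$, $d\in\IN$, with uniformly bounded distortion. Then there are a constant $h$ and, for each $d$, a L\'evy process in a $d$-dimensional subspace of $E$ such that
$$
R^{(e)}(1,p,s)\le h\,d\quad\text{for all }p,s,\qquad\text{while}\qquad
\lim_{d\to\infty}\frac{F(a)}d=\infty\quad\text{for all }a>0.
$$
Consequently, a separable Banach lattice satisfies the conclusion of Theorem~\ref{thm:lower} if and only if it has finite cotype.
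\end{theo}

The last assertion uses two known results. By the Maurey--Pisier theorem \cite{MP}, a Banach space has finite cotype exactly when it does not contain the spaces $\ell^\infty_d$ uniformly. By a theorem of Chaatit \cite{Ch}, which extends one of Odell and Schlumprecht \cite{OS}, the unit sphere of a separable Banach lattice of finite cotype is uniformly homeomorphic to the unit sphere of a Hilbert space. The homogeneous extension of this map gives (UE).

\begin{remark}
The theorems leave some cases open. We do not treat the quantization constraint or the moment $s=\infty$. Unlike the upper bound of \cite{AD} on the real line, Theorem~\ref{thm:upper} has a constant that grows with $s$. In infinite dimension we only treat Hilbert space with $p=s=2$. Finally, we do not know whether finite cotype suffices in Theorem~\ref{thm:lower} when $E$ is not a lattice.
\end{remark}

\subsection{Examples}\label{sec:exa}

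In Euclidean space $\IR^d$ let
$$
\Phi(\eps):=\frac{\tr Q}{\eps^2}+\int\log\Bigl(1+\frac{|x|^2}{\eps^2}\Bigr)\,\nu(dx).
$$

\begin{propo}\label{pro:phi}
One always has $F(\eps)\le(d+1)\Phi(\eps)$. If $d=1$, or if $\nu$ and $Q$ are rotation invariant, then $F(\eps)\ge c\,d\,\Phi(\eps)$ with a universal constant $c>0$.
\end{propo}

\begin{example}[Real-valued processes]
For $d=1$, the functions $\Phi$ and $F_1+F_2$ agree up to universal factors. By Theorem~\ref{thm:euclid}, for all $p,s\in(0,\infty)$ there is $C=C(p,s)$ such that
$$
C^{-1}(F_1+F_2)(\eps)\le R(\eps,p,s)\le R^{(e)}(\eps,p,s)\le C\,(F_1+F_2)(\eps)
$$
whenever $(F_1+F_2)(\eps)\ge C$. This answers the question from \cite{AD} mentioned above, with a constant depending on $s$, and it does not require $F_1$ to be large. For the Gamma process and $s<1$, for instance, the lower bound improves from $\log(1/\eps)$ to the correct order $(\log1/\eps)^2$.
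\end{example}

\begin{example}[Rotation invariant processes]
Here both rates are comparable to $d\,\Phi(\eps)$ as soon as $\Phi(\eps)\ge C(p,s)$. Consider the stable process with $\E e^{i\langle u,X_1\rangle}=e^{-|u|^\alpha}$, $0<\alpha<2$. It satisfies $\nu(|x|>y)\approx d^{\alpha/2}y^{-\alpha}$, so that
$$
R(\eps,p,s)\approx R^{(e)}(\eps,p,s)\approx d^{1+\alpha/2}\,\eps^{-\alpha},
$$
uniformly in $d\in\IN$ and $\eps\le c(\alpha,p,s)\sqrt d$.
\end{example}

\begin{example}[Wiener process]\label{exa:bm}
If $X=W$ in Euclidean space, then $F(\eps)=(\tr Q^{1/2})^2/(2\eps^2)$, see Section~\ref{sec:sub}. For real standard Brownian motion it is known that $R(\eps)\sim2/(\pi^2\eps^2)$ \cite{Be}. Hence the factor $4$ in Theorem~\ref{thm:euclid} cannot be replaced by a number below $\pi^2/4=2.46\ldots$ If $Q$ is $2\eps^2/d$ times the identity, then $R(\eps)=0$ and $F(c\eps)=d/c^2$. This shows that the corrections of order $d$ are needed.
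\end{example}

\begin{example}[Subordinated Wiener processes in Hilbert space]\label{exa:sub}
Let $Y$ be a Wiener process in $\ell^2$ whose coordinates are independent with variances $\lambda_1\ge\lambda_2\ge\dots$, where $\sum\lambda_j=1$. Let $S$ be an independent driftless subordinator with L\'evy measure $\rho\ne0$, and let $X_t=Y_{S_t}$. Put $\varphi(y)=\int\log(1+uy)\,\rho(du)$. Let $G(\eps)$ be the infimum of all $r\ge1$ for which there are $w_j\ge0$ with
\begin{equation}\label{eq:G}
\sum_jw_j\le\eps^2\qquad\text{and}\qquad\sum_j\varphi\Bigl(\frac{\lambda_j}{w_j+\eps^2/r}\Bigr)\le r.
\end{equation}
We show in Section~\ref{sec:sub} that $F_*(3\eps)\le9G(\eps)$ and, for small $\eps$, that $G(2\eps)\le4F_*(\eps)$.

If $S$ is $\alpha/2$-stable, then $X$ is $\alpha$-stable. For $\lambda_j\approx j^{-\beta}$ we obtain, as $\eps\to0$,
$$
R(\eps)\approx R^{(e)}(\eps)\approx
\begin{cases}
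\eps^{-\alpha}&\text{if }\beta>1+2/\alpha,\\
\eps^{-\alpha}(\log1/\eps)^{1+\alpha/2}&\text{if }\beta=1+2/\alpha,\\
\eps^{-2/(\beta-1)}&\text{if }2/\alpha<\beta<1+2/\alpha.
\end{cases}
$$
For $1<\beta\le2/\alpha$ both rates are infinite.
\end{example}

\section{Upper Bounds}\label{sec:upper}

Besides the chain rule and the data processing inequality, we use the following standard facts for random variables in Polish spaces, see \cite{PW}.
\begin{itemize}
\item[(I1)] Relative entropy is jointly lower semicontinuous under weak convergence. Hence mutual information is lower semicontinuous in the joint law.
\item[(I2)] For every law $\mu$ one has $I(A;Y)\le\E H(\IP_{Y|A}\|\mu)$, with equality for $\mu=\IP_Y$. In particular, $\iota(\xi,V)\le\E K_V(\xi-y)$ for every fixed $y$.
\item[(I3)] $\iota(\xi,V)$ is convex in the law of $V$.
\item[(I4)] $H(\mu\|\mu')\ge\mu(A)\log(1/\mu'(A))-\log2$ for every Borel set $A$.
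\end{itemize}
For independent $\xi$, $\xi'$ and $V$, the chain rule and data processing give
\begin{equation}\label{eq:sum}
\iota(\xi+\xi',V)=\iota(\xi,\xi'+V)+\iota(\xi',V)\le\iota(\xi,V)+\iota(\xi',V).
\end{equation}
This is the inequality of Kaimanovich and Vershik \cite{KV}.

\subsection{A Coding Strategy Based on Resampling}

The decoder follows $X$ with an error whose law is always that of a given noise $V$. In each step the error receives an increment of $X$. The encoder then splits this sum anew into an increment and an error, and transmits the new increment. This is Shannon's backward test channel, applied recursively as in the nonanticipative coding of Gauss--Markov sources \cite{GP,TSM}.

\begin{propo}\label{pro:coupling}
For every noise $V$ there is a triple $(X,V_0,X')$ with the following properties.
\begin{itemize}
\item[(i)] $V_0$ is a copy of $V$ independent of $X$, and $X'$ has the law of $X$.
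\item[(ii)] For each $t\in[0,1]$, the variable $V_t:=V_0+X_t-X'_t$ is a copy of $V$ independent of $X'_t$.
\item[(iii)] $I(X,V_0;X')\le\cE(V)$.
\end{itemize}
\end{propo}

\begin{proof}
\emph{Coding procedure.} Let $n$ be a power of $2$ and put $\xi_k=X_{k/n}-X_{(k-1)/n}$. Let $\kappa(w,\cdot)$ be a regular conditional law of $X_{1/n}$ given $X_{1/n}+V=w$. Start with a copy $U_0=V_0$ of $V$ that is independent of $X$. For $k=1,\dots,n$, set $O_k=U_{k-1}+\xi_k$, draw $\xi_k'$ from $\kappa(O_k,\cdot)$ using fresh randomness, and set $U_k=O_k-\xi'_k$.

\emph{Coding error.} We claim that $\xi'_1,\dots,\xi'_k,U_k$ are independent, that each $\xi'_j$ has the law of $X_{1/n}$, and that $U_k$ has the law of $V$. Suppose that this holds for $k-1$. The increment $\xi_k$ is independent of $(\xi'_1,\dots,\xi'_{k-1},U_{k-1})$. So $O_k$ has the law of $X_{1/n}+V$ and is independent of $\xi'_1,\dots,\xi'_{k-1}$. The claim for $k$ now follows from the choice of $\kappa$.

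Draw $X^{(n)}$, again with fresh randomness, from the conditional law of the L\'evy path given that its grid increments are $\xi'_1,\dots,\xi'_n$. Then $X^{(n)}$ has the law of $X$. Since $U_k=V_0+X_{k/n}-X^{(n)}_{k/n}$, the triple $(X,V_0,X^{(n)})$ satisfies (ii) at the grid points.

\emph{Coding complexity.} The variable $O_k$ is a function of $(X,V_0,\xi'_1,\dots,\xi'_{k-1})$, and $\xi'_k$ depends on this vector only through $O_k$. By the chain rule and Lemma~\ref{lem:bruijn} below,
$$
I(X,V_0;X^{(n)})\le\sum_{k=1}^nI(X,V_0,\xi'_1,\dots,\xi'_{k-1};\xi'_k)
=\sum_{k=1}^nI(O_k;\xi'_k)=n\,\iota(X_{1/n},V)\le\cE(V).
$$

\emph{Passage to the limit.} The three marginal laws of $(X,V_0,X^{(n)})$ do not depend on $n$. Hence a subsequence converges in law in $\ID\times\bar B\times\ID$. The limit satisfies (i), and it satisfies (iii) by (I1). Evaluation at a fixed time is almost surely continuous under the law of $X$, so (ii) holds for dyadic $t$. Right continuity extends it to all $t$.
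\end{proof}

To pass from mutual information to entropy we use a result of Li and El Gamal \cite[Theorem 2]{LE}. Consider a source in a Polish space and a constraint on the expectation of a nonnegative distortion. If the rate distortion function equals $r$ bits, then every number larger than $r+\log_2(r+1)+6$ bounds the mean length of some randomized prefix code that meets the constraint. In natural units this gives
\begin{equation}\label{eq:sfrl}
R^{(e)}(\eps,q,q)\le R(\eps,q,q)+\log\bigl(1+R(\eps,q,q)\bigr)+5\qquad(q>0).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Apply Proposition~\ref{pro:coupling} to a noise $V$ and put $\hat X=X'-V_0$. Then $X_t-\hat X_t=V_t$, so that $\E\|X-\hat X\|_q^q=\E|V|^q$. Since $V_0$ is independent of $X$,
$$
I(X;\hat X)\le I(X;X',V_0)=I(X;X'|V_0)\le I(X,V_0;X')\le\cE(V).
$$
Thus $R\bigl((\E|V|^q)^{1/q},q,q\bigr)\le\cE(V)$ for every $V$ with a finite $q$-th moment.

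Now let $\E|V|^2\le\eps^2$. If $q\le2$, we get $R(\eps,q,q)\le\cE(V)$. If $q>2$, Lemma~\ref{lem:boost}(b) gives a noise $V'$ with $\cE(V')\le(2q+1)\cE(V)$ and $(\E|V'|^q)^{1/q}\le6\cdot2^{1/q}\eps\le9\eps$. It remains to take the infimum over $V$, to apply \eqref{eq:sfrl}, and to use monotonicity in $p$ and $s$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:hilbert}}

\begin{proof}
Let $\sigma=\eps r^{-1/2}$ and $V=Z+\sigma\Gamma$, where $\E|Z|^2\le\eps^2$ and $\cE(V)\le r$. We take $\hat X=X'$ from Proposition~\ref{pro:coupling}, so that $I(X;\hat X)\le r$. In view of \eqref{eq:sfrl}, it suffices to show that $\E|X_t-X_t'|^2\le49\eps^2$ for each $t\in[0,1]$.

We first show that $X_t$ can be estimated well from $O=X_t+Z+\sigma\Gamma$. Recall that $K_{\sigma\Gamma}(x)=|x|^2/(2\sigma^2)$. By \eqref{eq:sum}, Lemma~\ref{lem:bruijn} and (I2),
$$
\iota(X_t+Z,\sigma\Gamma)=\iota(X_t,V)+\iota(Z,\sigma\Gamma)\le r+r/2.
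$$
Let $(\tilde X_t,\tilde Z)$ be a conditionally independent copy of $(X_t,Z)$ given $O$. Lemma~\ref{lem:gauss} yields
$$
\E|X_t+Z-\tilde X_t-\tilde Z|^2\le12\eps^2.
$$
Moreover, $\E|Z-\tilde Z|^2=2\,\E|Z-\E[Z|O]|^2\le2\eps^2$. Hence $\E|X_t-\tilde X_t|^2\le(\sqrt{12}+\sqrt2)^2\eps^2$. In particular, the conditional law of $X_t$ given $O$ almost surely has a finite second moment. Its mean $g(O)$ satisfies
$$
\E|X_t-g(O)|^2=\tfrac12\,\E|X_t-\tilde X_t|^2\le(\sqrt6+1)^2\eps^2.
$$

In the coupling we have $X_t+V_0=X'_t+V_t$, and both $(X_t,V_0)$ and $(X'_t,V_t)$ have the law $\IP_{X_t}\otimes\IP_V$. So $g(X_t+V_0)$ is within $(\sqrt6+1)\eps$ of both $X_t$ and $X'_t$ in $L^2(\IP)$. Since $2(\sqrt6+1)<7$, the assertion follows.
\end{proof}

\subsection{Technical tools}

The first lemma is a de Bruijn identity for L\'evy processes and arbitrary noises.

\begin{lemma}\label{lem:bruijn}
For every noise $V$,
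$$
\cE(V)=\sup_{t>0}\frac{\iota(X_t,V)}t=\lim_{t\downarrow0}\frac{\iota(X_t,V)}t.
$$
If $\tau_n\downarrow0$ and $V_n\to V$ in law, then $\cE(V)\le\liminf_n\iota(X_{\tau_n},V_n)/\tau_n$.
\end{lemma}

\begin{proof}
Let $k_n=\lfloor t/\tau_n\rfloor$. By (I1) and \eqref{eq:sum},
\begin{equation}\label{eq:lsc}
\iota(X_t,V)\le\liminf_n\iota(X_{k_n\tau_n},V_n)\le t\,\liminf_n\frac{\iota(X_{\tau_n},V_n)}{\tau_n}.
\end{equation}
Taking $V_n=V$, we see that the limit in the lemma exists and equals the supremum. Denote it by $e(X)$. By \eqref{eq:lsc}, both assertions follow once we know that $e(X)=\cE(V)$.

For independent L\'evy processes $X$ and $Y$ one has $e(X+Y)=e(X)+e(Y)$. Here ``$\le$'' is the inequality in \eqref{eq:sum}. For ``$\ge$'', use the identity in \eqref{eq:sum} and apply \eqref{eq:lsc} with $V_n=Y_{\tau_n}+V$. Furthermore, a drift contributes nothing, and $e(W)=J_Q(V)/2$ by definition.

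Next let $X$ be a compound Poisson process. Then $X_t$ is the limit in law of sums of $n$ independent variables with law $(1-t\nu(B)/n)\delta_0+t\nu/n$. So (I1), \eqref{eq:sum} and (I2) give $\iota(X_t,V)\le t\int K_V\,d\nu$. Conversely, $\IP_{X_t}\ge te^{-t\nu(B)}\nu$, and therefore
$$
\frac{\iota(X_t,V)}t\ge e^{-t\nu(B)}\int H(\IP_{V+x}\|\IP_{V+X_t})\,\nu(dx).
$$
Letting $t\downarrow0$ and using Fatou's lemma and (I1), we get $e(X)=\int K_V\,d\nu$.

In general, let $X^\delta$ be obtained from $X$ by removing the compensated jumps of norm at most $\delta$. Additivity gives
$$
e(X)\ge e(X^\delta)=\frac12J_Q(V)+\int_{|x|>\delta}K_V\,d\nu,
$$
and the right-hand side increases to $\cE(V)$ as $\delta\downarrow0$. Since $X^\delta_t\to X_t$ in law, (I1) also gives $\iota(X_t,V)\le t\,\cE(V)$.
\end{proof}

In particular, $\cE$ is convex in the law of $V$ and is unchanged when a constant is added to $V$. The next lemma shows that the choice of the second moment in the definition of $F$ is immaterial. Part (b) uses the median trick of Nemirovski and Yudin \cite{NY}.

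\begin{lemma}\label{lem:boost}
Let $\dim B<\infty$ and let $V_1,V_2,\dots$ be independent copies of a noise $V$.
\begin{itemize}
\item[(a)] If $m:B^n\to B$ is measurable and $m(v_1+x,\dots,v_n+x)=m(v_1,\dots,v_n)+x$ for all arguments, then $\cE(m(V_1,\dots,V_n))\le n\,\cE(V)$.
\item[(b)] Let $a,b>0$, $\E|V|^a\le\eps^a$ and $k=\lceil2b/a\rceil$. Then there is a noise $V'$ with
$$
\cE(V')\le(2k-1)\,\cE(V)\qquad\text{and}\qquad\E|V'|^b\le2\,(3\cdot4^{1/a}\eps)^b.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The variable $X_t+m(V_1,\dots,V_n)$ is a function of $X_t+V_1,\dots,X_t+V_n$, which are conditionally independent given $X_t$. So its mutual information with $X_t$ is at most $n\,\iota(X_t,V)$. Now apply Lemma~\ref{lem:bruijn}.

(b) Let $n=2k-1$. Let $r_i$ be the smallest radius such that $|v_j-v_i|\le r_i$ for at least $k$ indices $j$. Put $m(v_1,\dots,v_n)=v_i$, where $i$ is the first index minimizing $r_i$. Part (a) applies to $V'=m(V_1,\dots,V_n)$.

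Suppose that $|v_j|\le u$ for at least $k$ indices. Then $\min_i r_i\le2u$. Any two sets of $k$ indices intersect, so $|m(v_1,\dots,v_n)|\le3u$. Consequently,
$$
\IP(|V'|>3u)\le\binom{2k-1}k\IP(|V|>u)^k\le(4^{1/a}\eps/u)^{ak}.
$$
Thus $\zeta=(|V'|/(3\cdot4^{1/a}\eps))^b$ satisfies $\IP(\zeta>y)\le y^{-2}$ for $y\ge1$, which gives $\E\zeta\le2$.
\end{proof}

The last tool is a weak form of the relation between information and estimation in Gaussian noise \cite{GSV}. We give a proof that needs no moments.

\begin{lemma}\label{lem:gauss}
Let $B$ be a Hilbert space, let $Y$ be $B$-valued and independent of $\Gamma$, and let $O=Y+\sigma\Gamma$. If $\tilde Y$ is a conditionally independent copy of $Y$ given $O$, then $\E|Y-\tilde Y|^2\le8\sigma^2I(Y;O)$.
\end{lemma}

\begin{proof}
Let $\gamma_y$ be the law of $y+\sigma\Gamma$. For every law $\mu$, Jensen's inequality gives
$$
H(\mu\|\gamma_y)+H(\mu\|\gamma_{y'})\ge-2\log\int\sqrt{d\gamma_y\,d\gamma_{y'}}=\frac{|y-y'|^2}{4\sigma^2}.
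$$
Take $(y,y')=(Y,\tilde Y)$, let $\mu$ be the conditional law of $O$ given this pair, and take expectations. The first term becomes $I(\tilde Y;O|Y)\le I(\tilde Y;O,Y)=I(\tilde Y;O)=I(Y;O)$. By symmetry the same bound holds for the second term.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

A reconstruction may depend on the whole path of $X$. We first replace it by a sequence of messages, each of which depends only on the past of $X$. This costs a factor $2$ in information and a constant factor in accuracy. The error of the new scheme is independent of the future increments of $X$, so it can serve as the noise in the definition of $F$.

\subsection{Preliminaries}

Let $A$ be a random variable with finitely many values and let $S$ take values in a Polish space. We call the pair $(A,S)$ \emph{diffuse} if
\begin{equation}\label{eq:diffuse}
\Var g(A)\le2\,\E\Var\bigl(g(A)\,|\,S\bigr)\qquad\text{for all real functions }g.
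\end{equation}
A \emph{message about $A$} is a variable $M$ with finitely many values that is generated from $A$ and fresh randomness.

The proof of the next lemma uses the envelope method of Witsenhausen and Wyner \cite{WW} and the link between data processing and maximal correlation \cite{AG}. A conditional form of this link appears in work on the information bottleneck \cite{WF}.

\begin{lemma}\label{lem:message}
There is a message $M$ about $A$ such that $I(A;M)\le2I(S;M)$, and such that $(A,S)$ is diffuse under $\IP(\,\cdot\,|M=m)$ whenever $\IP(M=m)>0$.
\end{lemma}

\begin{proof}
Keep the conditional law of $S$ given $A$ fixed. For a law $\mu$ on the range of $A$, let $\psi(\mu)$ be the value of $H(A)-2I(A;S)$ when $A$ has law $\mu$. Since the range is finite, $\psi$ is a continuous function on a compact simplex.

Messages correspond to finite convex decompositions $\IP_A=\sum_mw_m\mu_m$, where $\mu_m=\IP_{A|M=m}$. From $I(A;S)=I(S;M)+I(A;S|M)$ we get
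$$
\sum_mw_m\psi(\mu_m)-\psi(\IP_A)=2I(S;M)-I(A;M).
$$
The convex hull of the graph of $\psi$ is compact, so some message $M$ maximizes this expression. Comparison with a constant message gives $I(A;M)\le2I(S;M)$.

From now on we work under $\IP(\,\cdot\,|M=m)$. A further decomposition of $\mu_m$ cannot increase the sum above. Hence $2I(S;M')\le I(A;M')$ for every message $M'$ about $A$. Let $\E g(A)=0$ and, for small $\delta>0$, choose $M'\in\{-1,1\}$ with $\E[M'|A]=\delta g(A)$. Then $M'$ is uniformly distributed, and
$$
I(A;M')=\E\,\chi\bigl(\delta g(A)\bigr),\qquad I(S;M')=\E\,\chi\bigl(\delta\,\E[g(A)|S]\bigr),
$$
where $\chi(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)=u^2/2+O(u^4)$. Letting $\delta\downarrow0$, we obtain $2\Var\E[g(A)|S]\le\Var g(A)$. This is equivalent to \eqref{eq:diffuse}.
\end{proof}

The geometry of $E$ enters only through the following lemma. It transfers a Poincar\'e inequality from real to vector-valued functions, in the spirit of \cite{Ma,Oz}.

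\begin{lemma}\label{lem:geom}
Let $E$ satisfy {\rm(UE)} and let $q>0$. There is $\gamma=\gamma(E,q)$ with the following property. If $(A,S)$ is diffuse, $A$ is $E$-valued and $f$ is a measurable $E$-valued function, then
$$
\E|A-a|^q\le\gamma\,\E|A-f(S)|^q
$$
for some $a$ in the convex hull of the range of $A$. If $E$ is a Hilbert space and $q=2$, one can take $\gamma=2$.
\end{lemma}

\begin{proof}
Summing over coordinates extends \eqref{eq:diffuse} to functions $g$ with values in a Hilbert space. This proves the last assertion, with $a=\E A$. Let $A'$ be an independent copy of $A$, and let $A^*$ be a conditionally independent copy of $A$ given $S$. The extended inequality reads
\begin{equation}\label{eq:poinc}
\E|g(A)-g(A')|^2\le2\,\E|g(A)-g(A^*)|^2.
\end{equation}
We have $\E|A-A^*|^q\le2^{q+1}\E|A-f(S)|^q$. So it suffices to bound the minimum of $\E|A-a|^q$ over the range of $A$ by a constant multiple of $\E|A-A^*|^q$.

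Suppose that no such constant exists. After translating by a minimizer and rescaling, we find diffuse pairs $(A_n,S_n)$ with
$$
\E|A_n|^q=1\le\E|A_n-A'_n|^q\qquad\text{and}\qquad\E|A_n-A^*_n|^q\to0.
$$
For each $\eta>0$ there is $C_\eta$ such that
$$
\bigl(|x|^{q/2}-|y|^{q/2}\bigr)^2\le\eta|x|^q+C_\eta|x-y|^q\qquad(x,y\in E).
$$
To see this, distinguish whether or not $|x-y|$ is a small fraction of $|x|$. Hence \eqref{eq:poinc} with $g(x)=|x|^{q/2}$ shows that $\Var(|A_n|^{q/2})\to0$, and so $|A_n|^{q/2}\to1$ in $L^2$. In particular, the variables $|A_n|^q$ are uniformly integrable, and $\IP(|A_n|>2)\to0$.

Let $u$ be the homeomorphism from (UE). The function $g(x)=u\bigl(x/\max(2,|x|)\bigr)$ is bounded and uniformly continuous on $E$. So \eqref{eq:poinc} gives $\E|g(A_n)-g(A'_n)|^2\to0$. Since $u^{-1}$ is uniformly continuous and $\IP(|A_n|>2)\to0$, it follows that $|A_n-A'_n|\to0$ in probability. By uniform integrability $\E|A_n-A'_n|^q\to0$, a contradiction.
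\end{proof}

\subsection{From a reconstruction to a noise}

In this subsection, either $B$ is a finite-dimensional subspace of a space $E$ with (UE), or $B=E=\ell^2$. Put $L=1$ if $B$ is a Hilbert space and $L=2$ otherwise. The radial retraction of $B$ onto any centred ball is $L$-Lipschitz.

\begin{propo}\label{pro:key}
Let $q>0$ and $T\in(0,1]$. Let $\hat X$ be a reconstruction with $I(X;\hat X)\le r<\infty$, and suppose that
$$
\Delta(t):=\E|X_t-\hat X_t|^q\qquad\text{satisfies}\qquad\bar\Delta:=\frac1T\int_0^T\Delta(t)\,dt<\infty.
$$
Then there is a $B$-valued noise $Z$ with $\E|Z|^q\le\gamma L^q\bar\Delta$ such that, for every noise $U$ independent of $Z$,
$$
T\,\cE(Z+U)\le2r+\E K_U(X_T-\hat X_T).
$$
\end{propo}

Step 1 of the proof was suggested by Duncan's theorem \cite{Du}, which relates mutual information to causal estimation in Gaussian noise. Step 2 is an entropy balance of the kind used for causal codes in \cite{TSM,KH}.

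\begin{proof}
Fix $n\ge2$ and put $\tau=T/n$. By averaging over $\theta$, we find $\theta\in(0,1)$ such that the times $t_k=(k-1+\theta)\tau$, $k=1,\dots,n$, satisfy $\frac1n\sum_k\Delta(t_k)\le\bar\Delta$. Set $t_{n+1}=T$, $Y_k=X_{t_k}$ and $\xi_k=Y_{k+1}-Y_k$.

Let $\Pi$ be the radial retraction onto a ball so large that $\IP(\Pi Y_k\ne Y_k)\le1/n$ for all $k$. Approximating the bounded variable $\Pi Y_k$ by simple functions, we find a $B$-valued function $A_k$ of $Y_k$ that takes finitely many values and satisfies
\begin{equation}\label{eq:Ak}
\IP(|A_k-Y_k|>1/n)\le2/n,\qquad\E|A_k-\Pi\hat X_{t_k}|^q\le L^q\Delta(t_k)+1/n.
\end{equation}

\emph{Step 1: causal messages.} We construct $M_1,\dots,M_n$ recursively and write $M^k=(M_1,\dots,M_k)$. For each value $m$ of $M^{k-1}$, apply Lemma~\ref{lem:message} to the pair $(A_k,\hat X)$ under $\IP(\,\cdot\,|M^{k-1}=m)$. This defines a variable $M_k$ that is generated from $(A_k,M^{k-1})$ and fresh randomness. The rule for generating $M_k$ depends on the joint law of $X$ and $\hat X$, but not on the realization of $\hat X$. Therefore
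\begin{itemize}
\item $M^n$ and $\hat X$ are conditionally independent given $X$, and
\item $\xi_k$ is independent of $(Y_k,M^k)$.
\end{itemize}
Given $M^k$, the pair $(A_k,\hat X)$ is diffuse. So Lemma~\ref{lem:geom} and \eqref{eq:Ak} provide a $B$-valued function $a_k$ of $M^k$ with
\begin{equation}\label{eq:ak}
\E|A_k-a_k|^q\le\gamma\,\bigl(L^q\Delta(t_k)+1/n\bigr).
\end{equation}
Next, $I(X;M_k|M^{k-1})=I(A_k;M_k|M^{k-1})\le2I(\hat X;M_k|M^{k-1})$. Summing over $k$ gives $I(X;M^n)\le2I(\hat X;M^n)$. By conditional independence, $I(\hat X;M^n)+I(X;\hat X|M^n)=I(X;\hat X)$. Hence
\begin{equation}\label{eq:budget}
I(X;M^n)+I(X;\hat X|M^n)\le2r.
\end{equation}

\emph{Step 2: information balance.} Take $U$ independent of $(X,\hat X,M^n)$ and define
\begin{align*}
\alpha_k&=I(Y_k;Y_k+U\,|\,M^k),\\
\beta_k&=I(Y_k;Y_k+U\,|\,M^{k-1}),\\
\delta_k&=I(\xi_k;\xi_k+Y_k+U\,|\,M^k).
\end{align*}
The identity in \eqref{eq:sum}, applied conditionally on $M^k$, gives $\beta_{k+1}=\alpha_k+\delta_k$. By the chain rule,
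$$
\beta_k\le I(Y_k;M_k,Y_k+U\,|\,M^{k-1})\le I(X;M_k|M^{k-1})+\alpha_k.
$$
Thus $\beta_k+\delta_k\le\beta_{k+1}+I(X;M_k|M^{k-1})$ for $k\le n$, and induction yields
$$
\sum_{k=1}^n\delta_k\le\beta_{n+1}+I(X;M^n).
$$
By the chain rule and (I2), applied conditionally with $y=\hat X_T$,
$$
\beta_{n+1}\le I(X_T;\hat X|M^n)+I(X_T;X_T+U\,|\,\hat X,M^n)\le I(X;\hat X|M^n)+\E K_U(X_T-\hat X_T).
$$
Together with \eqref{eq:budget}, this shows that
\begin{equation}\label{eq:balance}
\sum_{k=1}^n\delta_k\le2r+\E K_U(X_T-\hat X_T).
\end{equation}

\emph{Step 3: the noise.} For $k\le n-1$ the increment $\xi_k$ has the law of $X_\tau$. It is independent of $(Y_k,M^k)$, and $a_k$ is a function of $M^k$. Therefore
$$
\delta_k=I(\xi_k;\,\xi_k+Y_k-a_k+U,\,M^k)\ge\iota(\xi_k,Y_k-a_k+U).
$$
Let $Z_n$ be a noise, independent of $U$, whose law is the average of the laws of $Y_k-a_k$ over $k\le n-1$. By (I3) and \eqref{eq:balance},
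\begin{equation}\label{eq:Zn}
(n-1)\,\iota(X_{T/n},Z_n+U)\le2r+\E K_U(X_T-\hat X_T).
\end{equation}
Write $Y_k-a_k=(A_k-a_k)+(Y_k-A_k)$. By \eqref{eq:Ak} and \eqref{eq:ak}, $Z_n$ is distributed as $Z_n'+Z_n''$, where $\limsup_n\E|Z'_n|^q\le\gamma L^q\bar\Delta$ and $|Z''_n|\to0$ in probability.

The closed balls of $B$ are compact in $\bar B$. So a subsequence of $(Z_n)$ converges in law in $\bar B$ to some $Z$, which does not depend on $U$. For the same reason the norm, extended by $\infty$ outside $B$, is lower semicontinuous on $\bar B$. Hence $\E|Z|^q\le\gamma L^q\bar\Delta$, and $Z$ is $B$-valued. The bound on $\cE(Z+U)$ follows from \eqref{eq:Zn} and the second part of Lemma~\ref{lem:bruijn}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower}, \ref{thm:euclid} and \ref{thm:hilbert}}

The three proofs differ mainly in the choice of $U$. In each lower bound we may assume that the rate is finite.

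\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r>R(\eps,p,s)\ge R(\eps,q,q)$. Choose $\hat X$ with $I(X;\hat X)\le r$ and $\int_0^1\Delta(t)\,dt\le\eps^q$. There is $T\in[1/2,1]$ with $\Delta(T)\le2\eps^q$, and for this $T$ also $\bar\Delta\le2\eps^q$.

Let $U$ have a density on $B$ proportional to $\exp(-d|z|^q/\eps^q)$. Then $d|U|^q/\eps^q$ has a Gamma distribution with shape $d/q$, so $\E|U|^q=\eps^q/q$. Since $q\le1$,
$$
K_U(x)=\frac d{\eps^q}\,\E\bigl[|U+x|^q-|U|^q\bigr]\le\frac{d\,|x|^q}{\eps^q}.
$$
Proposition~\ref{pro:key} gives a noise $V=Z+U$ with
$$
\cE(V)\le4(r+d)\qquad\text{and}\qquad\E|V|^q\le(4\gamma+1/q)\,\eps^q.
$$
Apply Lemma~\ref{lem:boost}(b) with $a=q$ and $b=2$. Here $2k-1\le9/q$, so we obtain $F(c\eps)\le36(r+d)/q$, where $c$ depends only on $\gamma$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
(a) Centre a noise and take the mean of $n$ independent copies. By Lemma~\ref{lem:boost}(a), this shows that $F(\eps/\sqrt n)\le nF(\eps)$. Hence the constant factors in the argument $\eps$ can be removed from Theorem~\ref{thm:upper} and from Theorem~\ref{thm:lower}, applied with $E=\ell^2$.

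(b) The first inequality is contained in Theorem~\ref{thm:upper}. For the second, let $r>R(\eps)$ and choose $\hat X$ with $I(X;\hat X)\le r$ and $\int_0^1\Delta(t)\,dt\le\eps^2$, where now $q=2$. Given $\delta\in(0,1/4)$, choose $T\in[1-\delta,1]$ with $\Delta(T)\le\eps^2/\delta$. Put $U=\eps\sqrt{\delta/d}\;\Gamma$, so that $K_U(x)=d|x|^2/(2\delta\eps^2)$.

Proposition~\ref{pro:key} applies with $\gamma=2$ and $L=1$. The centred noise $V=Z-\E Z+U$ satisfies
$$
\cE(V)\le\frac{2r+d/(2\delta^2)}{1-\delta}\qquad\text{and}\qquad
\E|V|^2\le2b\,\eps^2,\quad\text{where }b=\frac1{1-\delta}+\frac\delta2.
$$
Let $w=2(1-1/b)\in(0,1)$. Define $V'$ as the mean of two independent copies of $V$ with probability $1-w$, and as the mean of four with probability $w$. Then $\E|V'|^2\le b(1-w/2)\eps^2=\eps^2$. By convexity and Lemma~\ref{lem:boost}(a),
$$
F(\eps)\le\cE(V')\le(2+2w)\,\cE(V).
$$
Since $w\to0$ as $\delta\downarrow0$, it remains to choose $\delta$ small in terms of $\eta$.
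\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hilbert}]
Let $r>R(\eps)$ and choose $\hat X$ as in the previous proof. Take $T\in[1/2,1]$ with $\Delta(T)\le2\eps^2$. Put $U=2\eps(8r)^{-1/2}\,\Gamma$, so that $K_U(x)=r|x|^2/\eps^2$. Proposition~\ref{pro:key} gives $Z$ with
$$
\E|Z|^2\le(2\eps)^2\qquad\text{and}\qquad\cE(Z+U)\le2(2r+2r)=8r.
$$
Thus $F_*(2\eps)\le8r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cotype}}

\begin{proof}
We can identify a subspace of $E$ with $\IR^d$ so that $C^{-1}|x|_\infty\le|x|\le|x|_\infty$, with $C$ independent of $d$. It therefore suffices to treat $B=\ell^\infty_d$. Let the coordinates of $X$ be independent Poisson processes of rate $1$. Then $\cE(V)=\sum_{j=1}^dK_V(e_j)$, where $e_j$ are the unit vectors.

Consider one coordinate $N$. Let $\Lambda$ be the smallest integer $l\ge0$ such that each dyadic subinterval of $[0,1]$ of length $2^{-l}$ contains at most one jump. Then $\IP(\Lambda>l)\le2^{-l}$. The path $t\mapsto N(2^{-\Lambda}\lfloor2^\Lambda t\rfloor)$ differs from $N$ by at most $1$ at all times. It is determined by $\Lambda$, $N(1)$ and the intervals that contain a jump. So its entropy is at most
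$$
h:=H(\Lambda)+H(N(1))+\E[\Lambda N(1)]\log2<\infty.
$$
Treating every coordinate in this way gives $R^{(e)}(1,p,s)\le hd$.

Now let $\E|V|_\infty^2\le a^2$, and fix an integer $m\ge2a$ and a number $\kappa>0$. The cube $D_0=[-m,m]^d$ satisfies $\IP(V\in D_0)\ge3/4$. If $K_V(e_j)\le\kappa$, then (I4) implies
$$
\IP(V\in A+e_j)\ge\exp\Bigl(-\frac{\kappa+\log2}{\IP(V\in A)}\Bigr)
$$
for every Borel set $A$ with $\IP(V\in A)>0$. Applying this $2m+1$ times, we see that the cube $D_j=D_0+(2m+1)e_j$ satisfies $\IP(V\in D_j)\ge\pi_0$, where $\pi_0>0$ depends only on $\kappa$ and $m$. The cubes $D_1,\dots,D_d$ are disjoint. Hence at most $1/\pi_0$ indices satisfy $K_V(e_j)\le\kappa$, and
$$
F(a)\ge\kappa\,(d-1/\pi_0).
$$
Since $\kappa$ was arbitrary, $F(a)/d\to\infty$.
\end{proof}

\section{Computations for the Examples}\label{sec:eval}

\subsection{Proof of Proposition~\ref{pro:phi}}

\begin{proof}
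By scaling we may take $\eps=1$. The letter $c$ denotes positive universal constants.

\emph{Upper bound.} Let $V$ have a density proportional to $(1+|z|^2)^{-(d+1)}$. Then $|V|^2$ has a beta prime distribution with parameters $d/2$ and $d/2+1$, so $\E|V|^2=1$. By Jensen's inequality and the symmetry of $V$,
$$
K_V(x)=(d+1)\,\E\log\Bigl(1+\frac{2\langle V,x\rangle+|x|^2}{1+|V|^2}\Bigr)\le(d+1)\log(1+|x|^2).
$$
By (I2) we also have $\iota(W_t,V)\le(d+1)\,t\tr Q$. Hence $\cE(V)\le(d+1)\Phi(1)$.

\emph{Lower bound.} Let $\E|V|^2\le1$, so that $\IP(|V|\le2)\ge3/4$. Let $\xi$ be independent of $V$. Apply (I4) to the joint law of $(\xi,\xi+V)$, the product of its marginals, and the set of pairs at distance at most $2$. This gives
\begin{equation}\label{eq:fano}
\iota(\xi,V)\ge-\frac34\log\sup_y\IP(|\xi-y|\le2)-\log2.
\end{equation}

First let $d=1$. If $tQ$ equals a sufficiently large universal constant, then \eqref{eq:fano} gives $\iota(W_t,V)\ge1$. Hence $J_Q(V)\ge cQ$. For $|x|\ge8$, the set $A=\{|z|\ge|x|/2\}$ satisfies $\IP(V\in A)\le4/x^2\le1/16$ and $\IP(V+x\in A)\ge15/16$. So (I4) gives $K_V(x)\ge c\log(1+x^2)$.

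For $0<|x|<8$ put $n=\lceil8/|x|\rceil$. By what we have just seen, the laws of $V$ and $V+nx$ have total variation distance at least $7/8$. The Hellinger distance $(\int(\sqrt{d\mu}-\sqrt{d\mu'})^2)^{1/2}$ is a translation invariant metric that lies between the total variation distance and $H(\mu\|\mu')^{1/2}$. Therefore $7/8\le nK_V(x)^{1/2}$, and so $K_V(x)\ge cx^2$. This settles the case $d=1$.

Now let $d\ge2$ and let $\nu$ and $Q$ be rotation invariant. Let $\xi_u$ be uniform on the sphere of radius $u$. The intersection of the balls $\{|z|\le u\}$ and $\{|z-y|\le2\}$ is convex, so its surface area is at most that of the second ball. Hence $\IP(|\xi_u-y|\le2)\le(2/u)^{d-1}$, and \eqref{eq:fano} gives
\begin{equation}\label{eq:sphere}
\iota(\xi_u,V)\ge\frac d8\log\frac u2\qquad\text{for }u\ge8.
\end{equation}
Suppose that $\xi$ is rotation invariant with $\E|\xi|^2\ge128$ and $\E|\xi|^4\le3(\E|\xi|^2)^2<\infty$. The Paley--Zygmund inequality gives $\IP(|\xi|\ge8)\ge1/12$. By \eqref{eq:sphere},
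$$
\iota(\xi,V)\ge I\bigl(\xi;\xi+V\,\big|\,|\xi|\bigr)\ge cd.
$$
This applies to $\xi=W_t$ with $t\tr Q=128$, and gives $J_Q(V)\ge cd\tr Q$. For $u<8$ it also applies to the sum of $\lceil128/u^2\rceil$ independent copies of $\xi_u$, and then \eqref{eq:sum} gives $\iota(\xi_u,V)\ge cdu^2$. With (I2) we conclude that $\E K_V(\xi_u)\ge cd\log(1+u^2)$ for all $u>0$. Integration against the radial part of $\nu$ finishes the proof.
\end{proof}

\subsection{Wiener processes and their subordinations}\label{sec:sub}

Let $\xi$ have independent centred normal coordinates with variances $\lambda_j$, and let $V$ be independent of $\xi$ with $\E V_j^2\le v_j$. Then
\begin{equation}\label{eq:worst}
\iota(\xi,V)\ge\sum_j\iota(\xi_j,V_j)\ge\frac12\sum_j\log\Bigl(1+\frac{\lambda_j}{v_j}\Bigr).
\end{equation}
The first inequality uses the independence of the $\xi_j$. The second is the standard fact that, for a Gaussian input, Gaussian noise is the worst noise of a given variance \cite{PW}. Equality holds if the $V_j$ are independent and normal with variances $v_j$.

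\paragraph{Example~\ref{exa:bm}.} Diagonalize $Q$, with eigenvalues $\lambda_j$. By \eqref{eq:worst}, $F(\eps)$ is the infimum of $\frac12\sum\lambda_j/v_j$ subject to $\sum v_j\le\eps^2$. By the Cauchy--Schwarz inequality this equals $(\sum\lambda_j^{1/2})^2/(2\eps^2)$.

\paragraph{Example~\ref{exa:sub}, lower bound.} The process $X$ has no Gaussian part, and $\nu=\int\IP_{Y_u}\,\rho(du)$. Let $r$ and $Z$ be admissible in the definition of $F_*(\eps)$. Put $V=Z+\eps r^{-1/2}\Gamma$, $w_j=\E Z_j^2$ and $v_j=w_j+\eps^2/r$. By (I2) and \eqref{eq:worst},
\begin{equation}\label{eq:sublow}
r\ge\cE(V)\ge\int\iota(Y_u,V)\,\rho(du)\ge\frac12\sum_j\varphi(\lambda_j/v_j).
\end{equation}
If $r\le1$, then $v_1\le2\eps^2/r$, and the concavity of $\varphi$ gives $\varphi(\lambda_1/(2\eps^2))\le2$. This is impossible for small $\eps$. So for small $\eps$ the number $4r$ is admissible for $G(2\eps)$, and $G(2\eps)\le4F_*(\eps)$.

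\paragraph{Example~\ref{exa:sub}, upper bound.} Let $r\ge1$ and $(w_j)$ satisfy \eqref{eq:G}, and put $v_j=w_j+\eps^2/r\le2\eps^2$. Let $S'$ have density $2\eps^{-2}(1+z/\eps^2)^{-3}$ on $(0,\infty)$. Then $\E S'=\eps^2$, and $K_{S'}(u)\le3\log(1+u/\eps^2)$ for $u>0$. Let $Y'$ be a copy of $Y$ and let $g_j$ be standard normal variables, all ingredients being independent. Set
$$
Z=(\sqrt{w_j}\,g_j)_j+Y'_{S'}\qquad\text{and}\qquad V=Z+\eps r^{-1/2}\Gamma,
$$
so that $\E|Z|^2\le2\eps^2$. The conditional law of $X_t+V$ given $(S_t,S')$ depends only on $S_t+S'$. Hence
\begin{align*}
\iota(X_t,V)&\le I(S_t,X_t;\,S_t+S',X_t+V)=\iota(S_t,S')+I(X_t;X_t+V\,|\,S_t,S')\\
&\le3t\,\varphi(\eps^{-2})+\frac12\sum_j\E\log(1+S_t\lambda_j/v_j),
\end{align*}
where we applied Lemma~\ref{lem:bruijn} to $S$. The subadditivity of $\log(1+\cdot)$ and the compensation formula give $\E\log(1+yS_t)\le t\varphi(y)$. Since $\varphi$ is subadditive and $\sum\lambda_j=1$, we also have $\varphi(\eps^{-2})\le2\sum_j\varphi(\lambda_j/v_j)\le2r$. Therefore $\cE(V)\le6r+r/2\le9r$. As $\eps r^{-1/2}=3\eps(9r)^{-1/2}$, it follows that $F_*(3\eps)\le9r$.

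\paragraph{The stable case.} Here $\varphi(y)$ is a multiple of $y^{\alpha/2}$. For $r\ge1$, the infimum over $(w_j)$ of the second sum in \eqref{eq:G} is comparable to
\begin{equation}\label{eq:stable}
\eps^{-\alpha}\Bigl[\Bigl(\sum_{j\le r}\lambda_j^{\alpha/(2+\alpha)}\Bigr)^{1+\alpha/2}+r^{\alpha/2}\sum_{j>r}\lambda_j^{\alpha/2}\Bigr].
\end{equation}
For the upper estimate, take $w_j$ proportional to $\lambda_j^{\alpha/(2+\alpha)}$ for $j\le r$, and $w_j=0$ otherwise. In the lower estimate, the first term follows from H\"older's inequality and $\sum_{j\le r}v_j\le2\eps^2$. The second follows because at most $r$ indices satisfy $v_j>2\eps^2/r$.

Let $\lambda_j\approx j^{-\beta}$. In the three cases of Example~\ref{exa:sub}, the bracket in \eqref{eq:stable} is of order $1$, $(\log 2r)^{1+\alpha/2}$ and $r^{1-\alpha(\beta-1)/2}$, respectively. Comparing \eqref{eq:stable} with $r$ and applying Theorem~\ref{thm:hilbert} gives the stated rates. If $\beta\le2/\alpha$, then the sum in \eqref{eq:sublow} diverges, so $F_*$ and $R$ are infinite.

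\end{document}
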